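\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Down}[1]{\lceil #1 \rceil}
\newcommand{\Tout}{T^{\mathrm{out}}}
\newcommand{\Tin}{T^{\mathrm{in}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\gridpic}[3]{%
  \begin{tikzpicture}[x=0.9cm,>=stealth]
    \foreach \col in {1,2,3,4}{
      \draw[->] (\col,0) -- (\col,4.6);
      \fill (\col,0) circle (1.2pt);
      \node[below] at (\col,0) {$L_{\col}$};}
    \foreach \from/\dest [count=\row] in {#2}{
      \fill (\from,{#1*\row}) circle (1.2pt);
      \fill (\dest,{#1*\row}) circle (1.2pt);
      \draw[->,shorten >=1.5pt] (\from,{#1*\row}) -- (\dest,{#1*\row});}
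    \node at (2.5,-1) {\small #3};
  \end{tikzpicture}}

\title{A short proof of Halin's grid theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich proved that every infinite family of disjoint equivalent out-rays in a digraph contains the vertical rays of a subdivided bidirected or cyclic quarter-grid, and likewise for in-rays.
We give a short proof of this theorem.
A single application of Ramsey's theorem to spanning arborescences of finite auxiliary digraphs determines the type of the grid, which can then be built greedily.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{end} of a graph is a class of rays under the equivalence relation of being joined by infinitely many disjoint paths.
By Halin's grid theorem~\cite{halin}, an end with infinitely many disjoint rays contains the rays of a subdivided hexagonal half-grid.
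Kurkofka, Melcher and Pitz~\cite{kmp} showed that the vertical rays of this grid can be taken from any prescribed infinite family of disjoint rays in that end.

This paper concerns the directed form of their result.
Orienting all edges of a ray away from its first vertex, the \emph{root}, gives an \emph{out-ray}, and orienting them towards the root gives an \emph{in-ray}.
Following Zuther~\cite{zuther}, we call two such rays in a digraph \emph{equivalent} if from each of them there are infinitely many disjoint directed paths to the other.
Three grids now take the place of the half-grid: the \emph{bidirected} quarter-grid and the \emph{ascending} and \emph{descending cyclic} quarter-grids.
They are drawn in Figure~\ref{fig:grids} and defined in Section~\ref{sec:prelim}.
We give a new proof of the main result of Reich~\cite[Theorem~1.2]{reich}:

\begin{theorem}[Reich]\label{thm:main}
Let $(R_i)_{i\in I}$ be an infinite family of pairwise disjoint and pairwise equivalent out-rays in a digraph $D$.
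Then $D$ contains a subdivision of the bidirected, the ascending cyclic or the descending cyclic quarter-grid all of whose vertical rays are members of $(R_i)_{i\in I}$.
The same holds for in-rays and the reversed quarter-grids.
\end{theorem}

\begin{figure}[ht]
\centering
\gridpic{0.34}{1/2,2/1,1/2,2/3,3/2,2/1,1/2,2/3,3/4,4/3,3/2,2/1}{bidirected}
\hspace{1cm}
\gridpic{0.45}{1/2,2/1,1/2,2/3,3/1,1/2,2/3,3/4,4/1}{ascending cyclic}
\hspace{1cm}
\gridpic{0.45}{1/2,2/1,1/3,3/2,2/1,1/4,4/3,3/2,2/1}{descending cyclic}
\caption{The first four vertical rays and the first rungs of the three quarter-grids. Only the dots are vertices.}
\label{fig:grids}
\end{figure}

\noindent
From Theorem~\ref{thm:main}, Reich derives a grid theorem for necklaces, and also the fact that the bidirected quarter-grid alone suffices if the vertical rays need only be equivalent to the given ones.
Hamann and Heuer~\cite{hh} proved the latter independently.
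Their argument classifies large finite strongly connected digraphs, and it does not keep the vertical rays inside the given family.

Reich's proof of Theorem~\ref{thm:main} extends the method of~\cite{kmp}.
It threads a further ray through all the given rays and records its segments in an infinite auxiliary digraph.
If the edges of infinite multiplicity span an infinite strong component, it invokes a star-comb lemma for butterfly minors of infinite digraphs~\cite{starcomb}.
Two more constructions apply if these edges contain an in-ray or an out-ray, and the remaining case is handled by repeatedly changing the family and the threaded ray.

Our proof needs none of these steps, and its only outside tool is Ramsey's theorem.
The connections between the rays $R_0,\dots,R_m$ form a finite strongly connected digraph, in which we fix a spanning out-arborescence and a spanning in-arborescence.
Such digraphs can change a lot as $m$ grows, so we make $m$ part of the colouring: a triple $a<b<m$ is coloured by the relative position of $a$ and $b$ in the two arborescences chosen for $m$.
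In a monochromatic set, every finite subset is then a chain or an antichain in each of two suitable arborescences, and this dictates one of the three grids.

The contribution of this paper is this colouring argument, Lemma~\ref{lem:key}.
The other ingredients are known.
Ray graphs go back to Halin~\cite{halin}; see~\cite{ubiquity} for their use on finite families.
Their directed version and its strong connectivity appear in~\cite{hh}.
The concatenation in Lemma~\ref{lem:raydigraph} is the staircase construction of~\cite{reich}, and the final greedy construction is of the kind used in~\cite{kmp,reich}.
In- and out-arborescences and Ramsey's theorem are also among the tools of~\cite{starcomb}.
For uncountable families of undirected rays, Pitz and Tietgen~\cite{pt} obtain a complete ray graph from an antichain in a tree, much as we do in our first case.

Section~\ref{sec:prelim} introduces the auxiliary digraphs and the grids.
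We carry out the colouring argument in Section~\ref{sec:subfamilies} and prove Theorem~\ref{thm:main} in Section~\ref{sec:grids}.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{diestel}, and $\N=\{1,2,\dots\}$.
All paths and walks are directed.
An \emph{out-arborescence} is a rooted tree with all edges oriented away from the root, and an \emph{in-arborescence} is one with all edges oriented towards the root.
Breadth-first search shows that a finite strongly connected digraph has a spanning arborescence of either kind with any given root.

\begin{theorem}[Ramsey~\cite{ramsey}]\label{thm:ramsey}
If the $3$-element subsets of $\N$ are coloured with finitely many colours, then $\N$ has an infinite subset all of whose $3$-element subsets have the same colour.
\end{theorem}

Let $(R_i)_{i\in I}$ be a family of disjoint equivalent out-rays in a digraph $D$.
For a finite set $X\subseteq V(D)$, let $\Down{X}$ consist of $X$ and all vertices that precede a vertex of $X$ on some~$R_i$; in this notation we identify paths with their vertex sets.
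The set $\Down{X}$ is finite because the rays are disjoint.
A vertex of $R_i$ outside $\Down{X}$ comes later on $R_i$ than every vertex of $X$ on $R_i$.

Let $J\subseteq I$ be finite and let $a,b\in J$ be distinct.
A \emph{$J$-link from $a$ to $b$} is a path in $D$ that starts in $R_a$, ends in $R_b$ and has no inner vertex in $\bigcup_{j\in J}R_j$.
The \emph{ray digraph} $D_J$ has vertex set $J$, and $ab$ is an edge of $D_J$ if for every finite $X\subseteq V(D)$ some $J$-link from $a$ to $b$ avoids $X$.

\begin{lemma}\label{lem:raydigraph}
Let $J\subseteq K$ be non-empty finite subsets of $I$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{itm:strong} The digraph $D_K$ is strongly connected.
\item\label{itm:shortcut} If $a,b\in J$ are distinct and $D_K$ contains an $a$--$b$ walk with no inner vertex in $J$, then $ab\in E(D_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:strong}
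For any distinct $c,d\in K$ with $cd\notin E(D_K)$, some finite set meets all $K$-links from $c$ to $d$.
Let $X$ be the union of these finitely many sets.
Given distinct $a,b\in K$, equivalence provides a path from $R_a$ to $R_b$ that avoids $X$.
Cut this path at each of its vertices in $\bigcup_{k\in K}R_k$.
Every piece either starts and ends on the same ray, or is a $K$-link avoiding $X$ and thus corresponds to an edge of $D_K$.
These edges form an $a$--$b$ walk in $D_K$.

\ref{itm:shortcut}
We may shorten the walk to a path $c_0c_1\dots c_\ell$.
Let $X\subseteq V(D)$ be finite.
For $t=1,\dots,\ell$ in turn, pick a $K$-link $P_t$ from $c_{t-1}$ to $c_t$ that avoids $\Down{X\cup P_1\cup\dots\cup P_{t-1}}$.
For $t<\ell$, the path $P_t$ reaches $R_{c_t}$ after all vertices of $X$ on this ray, and $P_{t+1}$ leaves $R_{c_t}$ later still.
Joining each $P_t$ to $P_{t+1}$ along $R_{c_t}$ therefore yields a path from $R_a$ to $R_b$ that avoids $X$.
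It is a $J$-link, since $J\subseteq K$ and $c_1,\dots,c_{\ell-1}\notin J$.
\end{proof}

It remains to define the grids.
Each of the three \emph{types} is specified by sequences $W_n$ for $n\geq2$:
\begin{align*}
\text{bidirected:}\qquad & W_n=(1,2,\dots,n-1,n,n-1,\dots,2,1),\\
\text{ascending cyclic:}\qquad & W_n=(1,2,\dots,n,1),\\
\text{descending cyclic:}\qquad & W_n=(1,n,n-1,\dots,1).
\end{align*}
A \emph{step} of $W_n$ is a pair $(p,q)$ of consecutive entries.
Fix a type, and let $(p_1,q_1),(p_2,q_2),\dots$ list the steps of $W_2$ in order, then those of $W_3$, and so on.
The \emph{quarter-grid} of this type arises from disjoint out-rays $L_1,L_2,\dots$, its \emph{vertical rays}, by adding for $t=1,2,\dots$ an edge from $L_{p_t}$ to $L_{q_t}$, called a \emph{rung}.
On each of these two rays, the new rung is attached to the first vertex that is neither the root nor an endpoint of an earlier rung.
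Reversing all edges gives the \emph{reversed} quarter-grid.

These are the digraphs defined in~\cite[Section~2]{reich}: the rungs for $W_n$, together with the vertical edges between consecutive ones, form the path that is called the girder $G_n$ there.

By definition, the union of disjoint out-rays $S_1,S_2,\dots$ and paths $P_1,P_2,\dots$ is a subdivision of the quarter-grid, with vertical rays $S_1,S_2,\dots$, provided that
\begin{enumerate}[label=(G\arabic*)]
\item\label{itm:G1} each $P_t$ starts in $S_{p_t}$, ends in $S_{q_t}$ and has no inner vertex in any $S_i$,
\item\label{itm:G2} the paths $P_t$ are disjoint and contain no root of any $S_i$, and
\item\label{itm:G3} on each $S_i$, the endpoints of the paths $P_t$ appear in the order of their indices $t$.
\end{enumerate}

\section{Homogeneous subfamilies}\label{sec:subfamilies}

In this section we find an infinite subfamily in which any $n$ rays are connected in the pattern~$W_n$.

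\begin{lemma}\label{lem:key}
Let $R_0,R_1,R_2,\dots$ be disjoint equivalent out-rays in a digraph $D$.
There are a type and an infinite set $M\subseteq\N$ with the following property.
If $n\geq2$ and $J=\{a_1<\dots<a_n\}\subseteq M$, then $a_pa_q\in E(D_J)$ for every step $(p,q)$ of the sequence $W_n$ of this type.
\end{lemma}

\begin{proof}
For every $m\in\N$, Lemma~\ref{lem:raydigraph}\ref{itm:strong} allows us to fix a spanning out-arborescence $\Tout_m$ and a spanning in-arborescence $\Tin_m$ of $D_{\{0,\dots,m\}}$, both with root $0$.
We call a pair $a<b$ of vertices of such an arborescence $T$ \emph{rising} if $T$ contains an $a$--$b$ path, \emph{falling} if $T$ contains a $b$--$a$ path, and \emph{free} otherwise.
As $T$ is acyclic, every pair is in exactly one of these three states.

Colour each triple $a<b<m$ in $\N$ by the state of $a<b$ in $\Tout_m$ together with its state in $\Tin_m$.
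By Theorem~\ref{thm:ramsey} there is an infinite set $M\subseteq\N$ whose triples all have the same colour $(\sigma,\tau)$.
We show that $M$ has the required property for a type that depends only on $\sigma$ and $\tau$.

Let $J=\{a_1<\dots<a_n\}\subseteq M$ with $n\geq2$, and pick $m\in M$ with $m>a_n$.
Then all pairs from $J$ have state $\sigma$ in $\Tout_m$ and state $\tau$ in $\Tin_m$.
Lemma~\ref{lem:raydigraph}\ref{itm:shortcut}, applied with $K=\{0,\dots,m\}$, gives edges of $D_J$ in two ways.

\begin{enumerate}[label=(\alph*)]
\item\label{itm:chain}
\emph{If $\sigma$ or $\tau$ is rising, then $a_ia_{i+1}\in E(D_J)$ for all $i<n$.
If $\sigma$ or $\tau$ is falling, then $a_{i+1}a_i\in E(D_J)$ for all $i<n$.}

Indeed, an arborescence in which all pairs from $J$ are rising contains an $a_i$--$a_{i+1}$ path.
This path has no inner vertex $a_j$, since that would force $i<j<i+1$.
The falling case is symmetric.

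\item\label{itm:root}
\emph{Let $p\neq q$. If $a_p$ reaches no other element of $J$ in $\Tin_m$, and no other element of $J$ reaches $a_q$ in $\Tout_m$, then $a_pa_q\in E(D_J)$.}

Indeed, the $a_p$--$0$ path in $\Tin_m$ followed by the $0$--$a_q$ path in $\Tout_m$ is a walk with no inner vertex in $J$.
\end{enumerate}
Now we read off the type.
\begin{itemize}
\item If $\sigma$ and $\tau$ are both free, then \ref{itm:root} applies to all $p\neq q$, so $D_J$ is complete. We take the bidirected type.
\item If one of them is rising and the other falling, then \ref{itm:chain} gives all edges required for the bidirected type.
\item If one of them is rising and neither is falling, then \ref{itm:chain} gives the edges $a_ia_{i+1}$. In neither arborescence does an element of $J$ reach a smaller one, so \ref{itm:root} gives the edge $a_na_1$. This is the ascending cyclic type.
\item If one of them is falling and neither is rising, then \ref{itm:chain} gives the edges $a_{i+1}a_i$. In neither arborescence does an element of $J$ reach a larger one, so \ref{itm:root} gives the edge $a_1a_n$. This is the descending cyclic type.\qedhere
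\end{itemize}
\end{proof}

\section{The construction of quarter-grids}\label{sec:grids}

A greedy construction now turns Lemma~\ref{lem:key} into the theorem.

\begin{restated}
Let $(R_i)_{i\in I}$ be an infinite family of pairwise disjoint and pairwise equivalent out-rays in a digraph $D$.
Then $D$ contains a subdivision of the bidirected, the ascending cyclic or the descending cyclic quarter-grid all of whose vertical rays are members of $(R_i)_{i\in I}$.
The same holds for in-rays and the reversed quarter-grids.
\end{restated}

\begin{proof}
Reversing all edges of $D$ reduces the statement for in-rays to the one for out-rays.
Passing to a subfamily, we may assume that $I=\{0\}\cup\N$.
Take the type and the set $M$ from Lemma~\ref{lem:key}, and let $(p_t,q_t)_{t\in\N}$ be the list of steps of this type.
We choose elements $a_1<a_2<\dots$ of $M$ and paths $P_1,P_2,\dots$ in stages, starting with $a_1:=\min M$.

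At stage $n\geq2$ we are given $a_1,\dots,a_{n-1}$ and the paths for the steps of $W_2,\dots,W_{n-1}$.
These paths have finitely many vertices in total, so they meet only finitely many of the rays.
Hence there is $a_n>a_{n-1}$ in $M$ such that $R_{a_n}$ avoids them all.
Put $J:=\{a_1,\dots,a_n\}$.
For each step $(p_t,q_t)$ of $W_n$ in turn, let $P_t$ be a $J$-link from $a_{p_t}$ to $a_{q_t}$ that avoids $\Down{P_1\cup\dots\cup P_{t-1}}$ and the roots of $R_{a_1},\dots,R_{a_n}$.
Such a link exists because $a_{p_t}a_{q_t}\in E(D_J)$ by Lemma~\ref{lem:key}.

Set $S_i:=R_{a_i}$ for $i\in\N$.
A path $P_t$ chosen at stage $n$ has no inner vertex in $S_1,\dots,S_n$ and misses their roots, and it avoids each $S_i$ with $i>n$ by the choice of $a_i$.
Since it also avoids $\Down{P_1\cup\dots\cup P_{t-1}}$, it is disjoint from the earlier paths, and each of its endpoints comes after their endpoints on the same ray.
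Thus \ref{itm:G1}--\ref{itm:G3} hold, and $\bigcup_{i\in\N}S_i\cup\bigcup_{t\in\N}P_t$ is the required subdivision.
\end{proof}

\end{document}
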